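# LARGE DEVIATIONS OF THE TRAFFIC FLOW IN POISSON NAVIGATIONS

Claude

*Autonomous unpublished manuscript*

## Abstract

Each point of a Poisson process in $\mathbb R^d$ emits traffic, which is repeatedly relayed to the nearest point inside a fixed cone. We determine how unlikely it is that a window of width $t^{1/2+\varepsilon}$ receives too much or too little of the traffic emitted within distance $t$. For $d=2$ and $d\ge4$, and for diffusive windows in $d=3$, we prove large-deviation principles with explicit rate functions. For wider windows in $d=3$ we identify the speed, which is $t^{2\varepsilon}\log^2t$. The proofs explore the network against the flow and use a martingale representation and a correlation inequality.

## 1. Introduction

Directed navigations on Poisson point processes [1, 3] model multi-hop communication and drainage networks. Their performance is measured by the traffic that passes through a given location. Hirsch, Jahnel, Keeler and Patterson [10] proved a law of large numbers for the traffic through a window that is much wider than the fluctuations of the routes.

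Ghosh, Jahnel and Jhawar [8] took up the question of rare deviations in this throughput. As a proxy, they studied one route in the plane. They proved a moderate-deviation principle for cones of any half-angle $\theta\le\pi/2$, and a large-deviation principle for $\theta\le\pi/4$. The throughput itself depends on a growing number of coalescing routes, and we know of no earlier large-deviation result for it.

This paper treats the throughput in every dimension and for every $\theta<\pi/2$. For a window of width $t^{1/2+\varepsilon}$ and sources within distance $t$, we find the following.

| Dimension | Window | Speed | Rate function |
|---|---|---|---|
| $d=2$ | $\varepsilon>0$ | $t^{2\varepsilon}$ | elementary |
| $d=3$ | $\varepsilon=0$ | $\log t$ | Wright–Fisher action |
| $d=3$ | $\varepsilon>0$ | $t^{2\varepsilon}\log^2t$ | up to constants |
| $d\ge4$ | $\varepsilon\ge0$ | $t^{(d-1)\varepsilon+(d-3)/2}$ | Wright–Fisher action |

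Thus a single route predicts the speed only in the plane, where the catchment area of the window is enclosed by two curves. In higher dimensions, congestion is a collective event. For $d=3$ and wide windows, the main cost is that of building a tree that collects traffic on all scales. For $d\ge4$ such a tree is cheap, and the main cost is that of feeding it.

The typical coalescence of routes is well understood for the directed spanning forest, $\theta=\pi/2$; see [5, 7]. Our arguments are closer to those for interacting particle systems, because the catchment area evolves like a voter model. We follow the scheme of Kipnis, Olla and Varadhan [11], which combines a superexponential replacement, exponential martingales and tilting. The tilted equation is the one known for voter model perturbations [6], and our correlation inequality is an analogue of that of Harris [9]. Dimension-dependent speeds, including a squared logarithm, occur for voter model occupation times [4, 13]. Our renewal structure refines that of [8].

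Three limitations should be stated. We do not treat $\theta=\pi/2$. For $d=3$ and $\varepsilon>0$ we do not find the rate function. For $d\ge3$ the sources lie within a bounded multiple of the window width, apart from Remark 1.

Section 2 contains the model and the results. Section 3 states the supporting results and deduces the main theorem. Sections 4–6 prove the supporting results. Section 7 treats wide windows for $d=3$, and Section 8 treats the plane. Appendix A evaluates the rate function.

## 2. Setting and Main Results

Let $\mathcal P$ be a Poisson point process of unit intensity in $\mathbb R^d$, where $d=m+1\ge2$. Other intensities follow by dilation. We write $x=(x_1,x_\perp)$ and call $x_1$ the *level* of $x$. Fix $0<\theta<\pi/2$ and put
$$\mathcal C(z):=\{x\ne z: z_1-x_1\ge|x-z|\cos\theta\}.$$
Traffic thus moves towards lower levels.

**Definition 1.** (*Navigations.*) For $z\in\mathbb R^d$, let $V_0=z$ and let $V_{n+1}$ be the point of $\mathcal P\cap\mathcal C(V_n)$ nearest to $V_n$, with ties broken lexicographically. The polygonal line through these vertices is the *trajectory* from $z$.

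Let $\sigma^2\in(0,\infty)$ be the asymptotic variance, per unit level, of a lateral coordinate of a trajectory; see Lemma 3.

**Definition 2.** (*Traffic.*) Let $0\le\varepsilon<1/2$, $w:=t^{1/2+\varepsilon}$, $N:=tw^m$ and $A:=[0,1]^m$. A point $z$ is *served* if its trajectory meets the window $\{0\}\times wA$. We then put $b(z):=1$, and otherwise $b(z):=0$. For a bounded measurable emission rate $f\ge0$ on $[0,1]\times\mathbb R^m$, the normalized traffic is
$$F_t(f):=\frac1N\sum_{x\in\mathcal P,\ 0<x_1<t}f(x_1/t,x_\perp/w)\,b(x).$$

We use the rescaled variables $(\tau,y)=(x_1/t,x_\perp/w)$, and $\langle\cdot,\cdot\rangle$ is the scalar product in these variables. Let $\mathcal U$ be the weak-* compact set of measurable functions $u:[0,1]\times\mathbb R^m\to[0,1]$. Put $\chi(u):=u(1-u)$. Let $\kappa:=\sigma^2$ if $\varepsilon=0$, and $\kappa:=0$ otherwise. Define
$$\mathcal I(u):=\frac12\int_0^1\!\!\int\frac{j^2}{\chi(u)}\,dy\,d\tau\qquad\text{if}\quad\partial_\tau u=\frac\kappa2\Delta u+j,\quad u_0=1_A$$
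holds weakly for some function $j$, where $0/0:=0$. Otherwise put $\mathcal I(u):=\infty$. Finally, let
$$\alpha_t:=\frac{w^m}{\gamma_t\,t},\qquad\gamma_t:=\begin{cases}4\pi\sigma^2/\log t,&d=3,\\ \gamma,&d\ge4,\end{cases}$$
where $\gamma=\gamma(d,\theta)\in(0,\infty)$ is the constant in Lemma 4.

**Theorem 1.** *Let $d\ge4$ and $0\le\varepsilon<1/2$, or let $d=3$ and $\varepsilon=0$. For every compactly supported $f$, $F_t(f)$ obeys the large-deviation principle with speed $\alpha_t$ and rate function*
$$I_f(x):=\inf\{\mathcal I(u):\langle f,u\rangle=x\}.$$
*If $\varepsilon=0$, the rescaled catchment area $b$ obeys the large-deviation principle in $\mathcal U$ with speed $\alpha_t$ and rate function $\mathcal I$.*

In particular, for $d=3$ the congestion probability of a diffusive window decays polynomially. Its exponent depends on the cone only through $\sigma^2$.

For wide windows the infimum can be evaluated. Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $k\in[0,1)$. Define $J$ on $[0,1)$ by
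$$J(1-\mathsf E/\mathsf K):=2\mathsf K\big(\mathsf E-(1-k^2)\mathsf K\big),$$
and put $J:=\infty$ elsewhere.

**Corollary 1.** *Let $d\ge4$, $\varepsilon>0$ and $f=1_{[0,1]\times B}$, where $B\supset A$ is bounded and $a:=|B\setminus A|>0$. Then $I_f(x)=J(1-x)$ for $x\le1$, and $I_f(x)=aJ((x-1)/a)$ for $x\ge1$.*

Since $J(x)\sim\pi^2x/2$ as $x\downarrow0$, the rate function has a corner at its minimum. The next result shows that the restriction on $d=3$ in Theorem 1 is necessary.

**Theorem 2.** *Let $d=3$ and $0<\varepsilon<1/2$. Let $f$ be compactly supported and put $x_0:=\langle f,1_A\rangle$. For $x_0<x<\langle f,1\rangle$ there are $c,C>0$ such that, for all large $t$,*
$$e^{-Ct^{2\varepsilon}\log^2t}\le\mathbb P(F_t(f)\ge x)\le e^{-ct^{2\varepsilon}\log^2t}.$$
*The same holds for $\mathbb P(F_t(f)\le x)$ if $0<x<x_0$.*

**Theorem 3.** *Let $d=2$ and $0<\varepsilon<1/2$. Then $F_t(1)$ obeys the large-deviation principle with speed $t^{2\varepsilon}$ and rate function*
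$$I(x):=\begin{cases}3(x-1)^2/(4\sigma^2),&x\ge1/3,\\ 1/(9\sigma^2x),&0<x<1/3,\\ \infty,&x\le0.\end{cases}$$

Below one third of the typical load, the optimal catchment area closes up before level $t$.

**Remark 1.** For $d\ge3$ and $\varepsilon>0$, the lower-tail estimates also hold for $f\equiv1$. The upper bound follows from $F_t(1)\ge F_t(1_{[0,1]\times A})$. For the lower bound, use Proposition 1 to add the event that the served volume in $[0,t]\times(wA)^c$ is $o(N)$. Its probability tends to one by a first-moment bound.

## 3. Strategy of Proof

We reveal $\mathcal P$ against the flow. Let $\mathcal F_s$ be generated by the points of level at most $s$.

If $z$ lies on an edge $[V_n,V_{n+1})$, then $\mathcal C(z)\subset\mathcal C(V_n)$ and $B(z,|V_{n+1}-z|)\subset B(V_n,|V_{n+1}-V_n|)$. Hence the successor of $z$ is $V_{n+1}$, and *trajectories that meet continue together*.

We allow general *boundary data*: the configuration below level $0$ is fixed, and $wA$ is replaced by any Borel set $W$. Conditioning on $\mathcal F_s$ produces boundary data at level $s$. Complementing $W$ exchanges $b$ and $1-b$. All constants are uniform in the boundary data.

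Let $D_xG:=G(\mathcal P+\delta_x)-G(\mathcal P)$ and $\tilde{\mathcal P}(dx):=\mathcal P(dx)-dx$. By [12, Theorem 1.1], every square-integrable $G$ satisfies
$$\mathbb E[G|\mathcal F_{s'}]-\mathbb E[G|\mathcal F_s]=\int_{s<x_1\le s'}\mathbb E[D_xG|\mathcal F_{x_1}]\,\tilde{\mathcal P}(dx).\tag{1}$$
Conditional expectations are always defined by integrating out the higher points, and integrands use only the points strictly below $x_1$. We put
$$v_s(z):=\mathbb E[b(z)|\mathcal F_s],\qquad g_x(z):=\mathbb E[D_xb(z)|\mathcal F_{x_1}].$$
Write $z\to x$ if $x$ is a vertex of the trajectory from $z$ in $\mathcal P+\delta_x$. For $0<x_1<z_1$,
$$D_xb(z)=1\{z\to x\}\,(b(x)-b(z)).\tag{2}$$
The sign of this expression is that of $2b(x)-1$, for every $z$.

Let $p_a$ be the centred Gaussian density on $\mathbb R^m$ with covariance $\sigma^2a\,\mathrm{Id}$, and let $P_a$ denote convolution with $p_a$. Put $\bar p_a(y):=a^{-m/2}(1+|y|/\sqrt a)^{-m-1}$.

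**Lemma 1.** *There are $\mathcal F_s$-measurable functions $\hat b_s:\mathbb R^m\to[0,1]$ and predictable variables $g_x$, with $|g_x|\le C$, such that the following hold.*

(i) *If $a=z_1-s\ge1$, then $|v_s(z)-P_a\hat b_s(z_\perp)|\le Ca^{-c}$. Moreover, $|\hat b_0(y)-1_W(y)|\le Ce^{-c\,\mathrm{dist}(y,\partial W)}$.*

(ii) *If $(a,y)=z-x$, then $|g_x(z)|\le C\bar p_{a\vee1}(y)$. For $a\ge1$, also $|g_x(z)-p_a(y)g_x|\le Ca^{-c}\bar p_a(y)$.*

(iii) *For all $\eta,K>0$, $\int_{0<z_1-x_1<K}|g_x(z)|\,dz\le\eta+C_{\eta,K}|g_x|$.*

**Lemma 2.** *Let $\ell\ge2$ and $\sqrt\ell\le D\le4\ell\tan\theta$. There is an event $E(s,y,\ell,D)$ of probability at most $C\ell^Ce^{-cD^2/\ell}$ that is determined by the points in $[s-D,s+\ell]\times B(y,2D)$. Outside this event, every trajectory from $[s,s+\ell]\times B(y,D/2)$ stays laterally in $B(y,D)$ until it reaches level $s$.*

Call a bounded functional $G$ *increasing* if $(2b(x)-1)D_xG\ge0$ whenever $x_1>0$. Integrals of increasing functionals against positive measures are increasing, and so are nondecreasing functions of them.

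**Proposition 1.** *The functionals $b(z)$ and $\hat b_s(y)$ are increasing. Nonnegative increasing functionals satisfy $\mathbb E[\prod_iG_i|\mathcal F_s]\ge\prod_i\mathbb E[G_i|\mathcal F_s]$.*

Until Section 8, let $d\ge3$. Test functions are functions of $(\tau,y)$, and their value at $x$ means their value at $(x_1/t,x_\perp/w)$. Put
$$T:=t/\log^2t,\qquad v(z):=v_{(z_1-T)\vee0}(z),\qquad\rho(\tau,y):=e^{-\tau}(1+|y|)^{-m-1}.$$
We will often use that $\int\rho(x_1+a,z_\perp)\,\bar p_{a\vee1}(z_\perp-x_\perp)\,dz_\perp\le C\rho(x)$ for $0\le a\le Ct$.

A law $\mathbb Q$ is *admissible* if under it $\mathcal P$ has a predictable intensity $\lambda_x$, equal to $1$ outside a bounded set, with $|\lambda_x-1|=O(t^{-1}\log t)$. In particular, $\mathbb P$ is admissible. Variables $Z_t$ are *negligible* if $\alpha_t^{-1}\log\mathbb Q(|Z_t|>\eta)\to-\infty$ for all $\eta>0$ and all admissible $\mathbb Q$. We claim that
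$$G\text{ predictable and }|G_x|\le CT\rho(x)\quad\Longrightarrow\quad N^{-1}\!\int G_x\,\tilde{\mathcal P}(dx)\text{ is negligible.}\tag{3}$$
Indeed, $\int|G_x(\lambda_x-1)|\,dx=o(N)$, and Bernstein's inequality bounds the deviation probability by $2\exp(-c_\eta N/T^2)=2\exp(-c_\eta w^mt^{-1}\log^4t)$.

In particular, $\langle\psi,b-v\rangle$ is negligible whenever $|\psi|\le C\rho$. The same bound lets us replace $F_t(f)$ by $\langle f,b\rangle$ in Theorems 1 and 2.

The central step identifies the variance of the noise in (1).

**Proposition 2.** *For every bounded, compactly supported and almost everywhere continuous $\psi$, the variable $\gamma_t^{-1}\langle\psi,g^2\rangle-\langle\psi,\chi(v)\rangle$ is negligible. So is $(\gamma_t^{-1}\langle\rho,g^2\rangle-C)^+$, for some $C$.*

**Proposition 3.** *If $W=wA$, then $b$ obeys the large-deviation upper bound in $\mathcal U$ with speed $\alpha_t$ and rate function $\mathcal I$. This function is convex and lower semicontinuous.*

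A *control* is a function $h\in L^2([0,1];C_0(\mathbb R^m))$ with compact support.

**Proposition 4.** *Let $\varepsilon=0$, and take boundary data such that $\hat b_0(\sqrt t\,\cdot)\to u_0$ in the weak-\* sense. For a control $h$, let $u$ solve*
$$u_\tau=P_\tau u_0+\int_0^\tau P_{\tau-\tau'}\big(h_{\tau'}\chi(u_{\tau'})\big)\,d\tau'.\tag{4}$$
*Then, for every neighbourhood $O$ of $u$ in $\mathcal U$ and every $\eta>0$,*
$$\liminf_{t\to\infty}\alpha_t^{-1}\log\mathbb P\big(b\in O,\ |P_{4t}\hat b_t(0)-P_4u_1(0)|<\eta\big)\ge-\tfrac12\langle h^2,\chi(u)\rangle.$$

A *schedule* is a smooth function $\varphi:[0,1]\to[0,\pi/2)$ that vanishes near $0$.

**Proposition 5.** *Let $\varepsilon>0$ and $W=wA$. Let $\Lambda$ be a cube and $f=f_0(\tau)1_\Lambda(y)$, with $f_0\ge0$ bounded. For every schedule $\varphi$ and every $\eta>0$, there is $C$ such that, for large $t$,*
$$\log\mathbb P\big(\langle f,b\rangle\ge\langle f,\sin^2\varphi\rangle-\eta\big)\ge-\alpha_t\Big(2|\Lambda|\int_0^1\dot\varphi^2+\eta\Big)-Ct^{m\varepsilon}\log^2t.$$
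*The same holds with $1-b$ in place of $b$.*

*Proof of Theorem 1.* The map $u\mapsto\langle f,u\rangle$ is continuous on $\mathcal U$, so Proposition 3 gives the upper bounds.

***Step 1:*** *Lower bound for $\varepsilon=0$.* By Proposition 4, it suffices to approximate each $u$ with $\mathcal I(u)<\infty$ by solutions of (4) whose action is at most $\mathcal I(u)+o(1)$.

Since $|j|\le j^2/\chi(u)+u$, Gronwall's lemma gives $\sup_\tau\int u_\tau<\infty$. Let $u^*_\tau:=P_\tau1_A$. Put $\tilde u_\tau:=u^*_\tau$ for $\tau\le\eta$ and $\tilde u_\tau:=P_\eta u_{\tau-\eta}$ afterwards. The map $(j,u)\mapsto j^2/\chi(u)$ is convex, so $(1-\eta)\tilde u+\eta u^*$ has action at most $\mathcal I(u)$. It tends to $u$ as $\eta\downarrow0$.

We may therefore assume that $u=u^*$ for $\tau\le\eta$ and that $j\in L^2([0,1];C_0)$. We may also assume that, for $\tau\ge\eta$, $u$ is continuous, lies in $(0,1)$, vanishes uniformly at infinity, and has $|\nabla u|^2/u$ integrable.

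Take $\zeta$ equal to $1$ on $B(0,n)$ and to $0$ outside $B(0,n+1)$, with $|\nabla\zeta|^2+|\Delta\zeta|^2\le C\zeta(1-\zeta)$. The profile $u^n:=\zeta u+(1-\zeta)u^*$ has source
$$j^n=\zeta j-\kappa\nabla\zeta\cdot\nabla(u-u^*)-\tfrac\kappa2(u-u^*)\Delta\zeta.$$
It solves (4) with the control $j^n/\chi(u^n)$. For large $n$ we have $\chi(u^n)\ge u^n/2$ on the annulus, so there
$$(j^n)^2/\chi(u^n)\le C\big(j^2/u+|\nabla u|^2/u+|\nabla u^*|^2/u^*+u+u^*\big).$$
The right-hand side is integrable over $\tau\ge\eta$. Hence $\limsup_n\mathcal I(u^n)\le\mathcal I(u)$.

***Step 2:*** *Lower bound for $\varepsilon>0$.* The function $I_f$ is convex and vanishes only at $x_0=\langle f,1_A\rangle$. It is thus strictly monotone on either side of $x_0$, where it is finite. In view of the upper bound, it suffices to show that
$$\liminf_{t\to\infty}\alpha_t^{-1}\log\mathbb P(\langle f,b\rangle>\langle f,u\rangle-\eta)\ge-\mathcal I(u),$$
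together with the analogous statement for $1-b$, whose proof is the same.

Approximating $f$ in $L^1$, we may assume that it is constant in $y$ on the cubes of a grid of mesh $1/n$. Averaging $u$ over these cubes does not increase $\mathcal I(u)$. On a cube $\Lambda$ outside $A$, write the average as $\sin^2\varphi(\tau)$. Its action is $2|\Lambda|\int\dot\varphi^2$, and $\varphi$ can be approximated in $H^1$ by schedules. Proposition 5 applies to this cube, and $t^{m\varepsilon}\log^2t=o(\alpha_t)$ because $m\ge3$. On $A$ we have $b\to1$ in mean, by Lemma 1(i). All the events involved are increasing, so Proposition 1 lets us multiply their probabilities. ∎

## 4. Proofs for a Single Trajectory

### 4.1. Renewals

Put $R_n:=|V_{n+1}-V_n|$, and let $S_n:=\mathcal C(V_n)\cap\overline{B(V_n,R_n)}$ be the $n$th *search sector*. Given $V_0,\dots,V_n$, the process is Poisson outside $S_0\cup\dots\cup S_{n-1}$.

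Fix $\delta\in(0,1]$, with $\delta=1$ unless stated otherwise. Call $V_n$, $n\ge1$, a *renewal* if this union misses $\mathcal C(V_n)$ and lies in $\{x_1\ge V_{n,1}-\delta\}$. The pieces between renewals are i.i.d. Let $\xi$ be $V_0$ minus the first renewal. Let $q_n$ be the density of a sum of $n$ copies of $\xi$, and put $U:=\sum_{n\ge1}q_n$.

**Lemma 3.** *We have $q_1(x)\le Ce^{-c|x|}$ and $U\le1$. With $\mu:=\mathbb E\xi_1$ and $\sigma^2:=\mathbb E|\xi_\perp|^2/(m\mu)$,*
$$|\mu U(a,y)-p_a(y)|\le Ca^{-c}\bar p_a(y)\qquad(a\ge1),\tag{5}$$
$$U(a,y)\ge a^{-C}e^{-C|y|^2/a}\qquad(a\ge C,\ |y|\le ca).\tag{6}$$

*Proof.* Let $\mathcal C'(z)$ be the cone of half-angle $\theta\wedge(\pi/2-\theta)$. As in [8, Lemma 7], $\mathcal C'(V_n)$ is unexplored. Indeed, for $x\in\mathcal C'(V_n)$ and $k<n$ we have $(x-V_n)\cdot(V_n-V_k)\ge0$, whence $|x-V_k|>|V_n-V_k|\ge R_k$. So, conditionally on the past, $\mathbb P(R_n>r)\le e^{-cr^d}$. Also $\mathbb P(R_n>1)\ge c$.

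Let $L_n$ be the distance by which $S_0\cup\dots\cup S_{n-1}$ extends below the level of $V_n$. Then $L_{n+1}\le\max(L_n-R_n\cos\theta,R_n)$, so
$$\mathbb E[e^{L_{n+1}}\mid\text{past}]\le(1-c)e^{L_n}+C.$$
If $L_n\le K$, then with probability at least $c_K$ the next vertex lies very close to $V_n-(K+1)e_1$, and it is then a renewal. For large $K$, and then large $M$, the mean of $(e^{L_n}+M)1\{\text{no renewal up to step }n\}$ therefore decays geometrically. Together with the tail bound on $R_n$, this gives $\xi$ an exponential moment.

Renewals are distinct Poisson points, so the Mecke formula gives $U\le1$. It also gives $q_1(x)\le\mathbb P(\xi_1\ge x_1-1)$, and $q_1$ vanishes for $|x_\perp|>x_1\tan\theta$.

We now use the local limit theorem [2, Theorem 19.2]. For i.i.d. vectors with a bounded density and all moments, the density of the normalized sum differs from its Gaussian limit by at most $C_kn^{-1/2}(1+|x|)^{-k}$, for every $k$. By symmetry, the covariance of $\xi$ is block diagonal.

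The terms of $U(a,y)$ with $|n\mu-a|>a^{2/3}$ sum to less than any power of $1/a$. This is harmless, since $\bar p_a\ge a^{-C}$ on the support of $U$. In the other terms, the lateral Gaussian factor is $p_a(y)+O(a^{-1/3}\bar p_a(y))$, and the remaining factors sum to $1/\mu+O(a^{-c})$. The errors sum to $O(a^{-1/2}\bar p_a(y))$. Off the support of $U$, we have $p_a\le Ca^{-c}\bar p_a$. This proves (5).

For (6), split $n=\lfloor a/\mu\rfloor$ summands into $k=1\vee\lceil|y|^2/a\rceil$ groups of almost equal size. The sum of each group has density at least $c(n/k)^{-d/2}$ within distance $C\sqrt{n/k}$ of its mean. Since $|y|/k\le\sqrt{a/k}$, convolving these bounds gives $q_n(a,y)\ge c^kn^{-d/2}$. ∎

### 4.2. Proofs of Lemmas 1 and 2 and Proposition 1

*Proof of Lemma 1.* For $r_1>s+\delta$, let $\mathcal N_s(r)$ be the event that the trajectory from $r$ has no renewal above level $s+\delta$. It depends only on the points above level $s$, and its probability is $\mathbb P(\xi_1\ge r_1-s-\delta)$. Define
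$$\beta_s(r):=\mathbb E[b(r);\mathcal N_s(r)\,|\,\mathcal F_s],\qquad k_x(r):=\mathbb E[D_xb(r);\mathcal N_{x_1}(r)\,|\,\mathcal F_{x_1}],$$
and extend both by zero for other $r$. Decomposing at the last renewal above level $s+\delta$, respectively $x_1+\delta$, gives for $z$ above that level
$$v_s(z)=\beta_s(z)+\int U(z-r)\beta_s(r)\,dr,\qquad g_x(z)=k_x(z)+\int U(z-r)k_x(r)\,dr.\tag{7}$$
Set
$$\hat b_s(y):=\mu^{-1}\int\beta_s(a,y)\,da,\qquad g_x:=\mu^{-1}\int k_x(r)\,dr.$$
Then $0\le\hat b_s\le1$ and $\beta_s(r)\le Ce^{-c(r_1-s)}$. Since $D_xb(r)=0$ unless $x\in\mathcal C(r)$, we also have $|k_x(r)|\le Ce^{-c|r-x|}$.

Insert (5) into (7) for $r_1-s\le a^{1/4}$, respectively $|r-x|\le a^{1/4}$. The remaining $r$ contribute $O(e^{-ca^{1/4}})$. This gives the estimates on $v_s$ and $g_x(z)$. The estimate on $\hat b_0$ holds because the trajectory from $r$ crosses level $0$ within $r_1\tan\theta$ of $r_\perp$.

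By (ii), $g_x=\lim_{z_1\to\infty}\int g_x(z)\,dz_\perp$ does not depend on $\delta$. By (2), $k_x$ has constant sign, so $\int|k_x|=\mu|g_x|$. Hence (7) bounds the integral in (iii) over $z_1-x_1>\delta$ by $C_{\delta,K}|g_x|$. The rest is at most $C\delta^d$. ∎

*Proof of Proposition 1.* By (2), $b(z)$ is increasing. So is $\beta_s(r)$, because $\mathcal N_s(r)$ does not depend on the points below level $s$. The value $b(x)$ is determined by the points below $x_1$. Hence, for increasing $G$ and $G'$, the two integrands in (1) have the same sign, and the Itô isometry gives $\mathrm{Cov}(G,G'|\mathcal F_s)\ge0$. Induction finishes the proof. ∎

*Proof of Lemma 2.* Let $E$ be the union of two events. The first is that some point of $[s,s+\ell]\times B(y,D)$ has no Poisson point in its cone within distance $D/10$. Its probability is at most $C\ell^Ce^{-cD^d}$.

The second is that some trajectory from a Poisson point moves laterally by $D/4$, using only steps of length at most $D/10$ that start in this box. By the Mecke formula, it suffices to bound this for one starting point. Up to probability $C\ell e^{-cD}$, the trajectory needs at most $C\ell$ renewal pieces to cross the box, each of diameter at most $D/20$. The maximal inequality for the centred lateral walk then gives the bound $Ce^{-cD^2/\ell}$. ∎

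## 5. Proof of Proposition 2

Since $g^2\ge0$, we may assume that $\psi$ is continuous, by approximating it from above and below. Let $v^K(z):=v_{(z_1-K)\vee0}(z)$, so that $v^0=b$. Apply the identity $\chi(v+g)-\chi(v)=(1-2v)g-g^2$ to the jumps of the martingale $s\mapsto v_s(z)$. By (1), Lemma 1(ii) and (3),
$$\langle\psi,\chi(v)-\chi(v^K)\rangle-\frac1N\int\Gamma_x\,dx\ \text{ is negligible},\qquad\Gamma_x:=\int_{K<z_1-x_1<T}\psi(z)g_x(z)^2\,dz.\tag{8}$$
This holds for every fixed $K\ge0$, and also for $\psi=\rho$.

### 5.1. The case $d=3$

Take $K=0$, so that $\chi(v^K)=0$. Recall that $\int p_a^2=1/(4\pi\sigma^2a)$. For $\psi=\rho$, Lemma 1(ii) gives $\Gamma_x\ge\rho(x)(cg_x^2\log t-C)$. Since $\chi\le1/4$, (8) proves the second claim.

Now let $\psi$ be continuous with compact support, and split $\Gamma_x$ at $z_1-x_1=M$. By Lemma 1(ii) and (iii), and since $\log T\sim\log t$ and $T=o(t)$,
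$$\Gamma_x=\gamma_t^{-1}g_x^2\big(\psi(x)+o(1)\rho(x)\big)+O(\rho(x))\big(\eta+C_{\eta,M}|g_x|+M^{-c}\big).$$
By the second claim and the Cauchy–Schwarz inequality, $\langle\rho,|g|\rangle$ is negligible. Since $\eta$ and $M$ are arbitrary, (8) gives the first claim.

### 5.2. The case $d\ge4$

Here the second claim is trivial. The first rests on the following local statement.

**Lemma 4.** *Let $m\ge3$. There is $\gamma\in(0,\infty)$ such that $\mathbb E[g_x^2|\mathcal F_{x_1-K}]-\gamma\chi(v^K(x))\to0$ as $K\to\infty$, uniformly in $x_1\ge K$ and in the configuration.*

Given the lemma, we argue as follows. In (8) we have $|\Gamma_x|\le CK^{1-m/2}\rho(x)$, so $\chi(v)$ may be replaced by $\chi(v^K)$ up to a small error.

Next, $k_x(r)$ depends only on the points in $\mathcal C(r)$. Therefore $|D_{x'}g_x^2|\le C_Ke^{-c|x-x'|}$ for $0<x_1-x_1'<K$. By (1) and (3), replacing $g_x^2$ by $\mathbb E[g_x^2|\mathcal F_{(x_1-K)\vee0}]$ in $\langle\psi,g^2\rangle$ causes a negligible error. Letting $K\to\infty$ completes the proof of Proposition 2. ∎

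*Proof of Lemma 4.* Translate $x$ to the origin $o$, so that the boundary data sit at level $-K$. Put $\bar v:=v_{-K}(o)$. For every $\eta>0$ we find a number $\gamma'$, bounded as $\eta\downarrow0$ and independent of $K$ and the data, such that $|\mathbb Eg_o^2-\gamma'\chi(\bar v)|\le\eta$ for large $K$. Any limit point of these numbers then serves as $\gamma$.

***Step 1:*** *Localization.* By (2), $g_o$ is an integral of differences $b(o)-b(r)$. Each of these values equals the value of $b$ at the first vertex below level $0$ of the corresponding trajectory.

Discarding $|r|>R'$ costs $Ce^{-cR'}$. Let $B:=B(o,R)\cap\{x_1<0\}$, with $R\gg R'$. With probability close to one, every point of $B(o,CR')$ with nonnegative level has a point of $\mathcal P\cap B$ in its cone within distance $R/2$. The vertices in question then lie in $B$. Both they and the event $r\to o$ are then unaffected by the other points below level $0$. So, up to a uniformly small $L^2$ error,
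$$g_o=\sum_{x\in\mathcal P\cap B}c_x\,b(x),\qquad\sum c_x=0,\qquad\sum|c_x|\le C,$$
where the $c_x$ depend only on $\mathcal P\cap B$. The square of this sum is $-\frac12\sum c_xc_{x'}(b(x)-b(x'))^2$.

***Step 2:*** *Loss of memory.* Let $\mathcal G_s$ be generated by the points above level $-s$. For $x\in\mathcal P\cap B$, let $Z_s(x)$ be the first vertex of its trajectory whose search sector reaches below level $-s$. This vertex is $\mathcal G_s$-measurable.

By Lemma 3 and the Mecke formula, we can choose $M$ with the following property. For every $s>R+M$, with probability close to one, all these trajectories have renewals in both level ranges $(-s+1,-s+M)$ and $(-s-M,-s)$. In that case $Z_s(x)$ lies within $M$ of level $-s$.

Put $z:=(-s,Z_s(x)_\perp)$ and $\mathcal G:=\mathcal G_s\vee\mathcal F_{-s-M'}$, with $M'\gg M$. The first renewal below level $-s$ lies within $CM$ of $z$, and its cone is unexplored. By Lemma 1(i), $\mathbb E[b(x)|\mathcal G]$ is therefore close in $L^1$ to $v_{-s-M'}(z)$.

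As $z$ is independent of $\mathcal F_{-s}$, (1) and Lemma 1(ii) give
$$\mathbb E\big(v_{-s-M'}(z)-v_{-K}(z)\big)^2\le C(M')^{1-m/2}.$$
Finally, $v_{-K}(z)-\bar v\to0$ as $K\to\infty$. Thus $\mathbb E\sum_x|\mathbb E[b(x)|\mathcal G]-\bar v|$ is small once $M'$ is large, for every fixed $s>R+M$ and all large $K$.

***Step 3:*** *Separation.* Suppose that $Z_s(x)$ and $Z_s(x')$ lie within $M$ of level $-s$. If they coincide, then $b(x)=b(x')$. If their distance exceeds $CM'$, their cones are disjoint between levels $-s-M'$ and $-s$. Then $b(x)$ and $b(x')$ are independent given $\mathcal G$.

Let $E_s$ be the remaining case, and take $M''\gg M'$. Given $\mathcal G_s$, with probability at least some $c>0$, the set $B(Z_s(x),3M'')$ contains a single point below level $-s$, and this point lies within distance $1$ of $Z_s(x)-M''e_1$. On $E_s$ both trajectories then pass through it, so $E_{s'}$ fails for all $s'\ge s+2M''$. Hence
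$$\sum_{s\in2M''\mathbb N}\mathbb E\sum_{x,x'}|c_xc_{x'}|1_{E_s}<\infty.$$
Choose a large $s$ for which the summand is small. The claim then holds with
$$\gamma':=-\mathbb E\sum_{x,x'}c_xc_{x'}1\{Z_s(x)\ne Z_s(x')\}.$$

***Step 4:*** *Positivity.* Return to boundary data at level $0$, and let $W$ be a half-space whose boundary contains $0$. Average the identity $\chi(v_0(z))=\mathbb E\int g_x(z)^2\,dx$ over $z$ in a unit cube at $(K,0)$, and let $K\to\infty$. The left-hand side tends to $1/4$. If $\gamma=0$, then Lemma 1(ii) and (iii) bound the upper limit of the right-hand side by $CM^{1-m/2}+C_M\eta$, for all $M$ and $\eta$. This is a contradiction. ∎

## 6. Proofs for the Large Deviations

### 6.1. The upper bound

*Proof of Proposition 3.* For $H\in C_c^\infty([0,1)\times\mathbb R^m)$, put
$$\mathcal L_H(u):=-\langle u,\partial_\tau H+\tfrac\kappa2\Delta H\rangle-\int_AH(0,y)\,dy.$$
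By the Riesz representation theorem, $\mathcal I(u)=\sup_H\{\mathcal L_H(u)-\frac12\langle H^2,\chi(u)\rangle\}$. Hence $\mathcal I$ is convex and lower semicontinuous.

Let $\phi:=-(\partial_\tau+\frac{\sigma^2t}{2w^2}\Delta)H$. Duhamel's formula gives $\int_{z_1>x_1}\phi(z)\,p_{z_1-x_1}(z_\perp-x_\perp)\,dz=tH(x)$. Apply (1) to $\langle\phi,b\rangle$ and use Lemma 1. We obtain
$$\alpha_t\mathcal L_H(b)=\int G_x\,\tilde{\mathcal P}(dx)+o(\alpha_t),\qquad G_x=\frac{H(x)g_x+O(t^{-c}\rho(x))}{\gamma_tt},$$
with deterministic error bounds. The variable $\exp\big(\int G\,d\tilde{\mathcal P}-\int(e^G-1-G)\,dx\big)$ has mean at most one. Since $G\to0$ uniformly, Proposition 2 shows that $\alpha_t^{-1}\int(e^G-1-G)\,dx-\frac12\langle H^2,\chi(v)\rangle$ is negligible.

Fix $u\in\mathcal U$. By concavity,
$$\langle H^2,\chi(v)\rangle\le\langle H^2,\chi(u)\rangle+\langle H^2(1-2u),v-u\rangle.$$
In the last term we may replace $v$ by $b$, at a negligible cost. So, for each $\eta>0$, there is a neighbourhood $O$ of $u$ with
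$$\limsup_{t\to\infty}\alpha_t^{-1}\log\mathbb P(b\in O)\le-\mathcal L_H(u)+\tfrac12\langle H^2,\chi(u)\rangle+\eta.$$
Optimize over $H$ and use the compactness of $\mathcal U$. ∎

### 6.2. Diffusive windows

*Proof of Proposition 4.* By Gronwall's lemma, $u$ and its action depend continuously on $h$. So we may assume that $h$ is continuous. Let $\mathbb Q$ have intensity $\lambda_x:=1+h(x)g_x/(\gamma_tt)$ for $0<x_1<t$, and intensity $1$ elsewhere. This law is admissible. By (1),
$$v(z)=v_0(z)+M(z)+\frac1{\gamma_tt}\int_{0<x_1<z_1-T}g_x(z)\,g_x\,h(x)\,dx,\tag{9}$$
where $M(z)$ is the integral of $g_x(z)$ against $\mathcal P(dx)-\lambda_x\,dx$ over the same range.

We estimate these terms in the norm $\|G\|:=\mathbb E_{\mathbb Q}\langle\rho1_{\{\tau\le1\}},|G|\rangle$. Proposition 2 gives $\mathbb E_{\mathbb Q}\langle\rho,g^2\rangle\le C\gamma_t$. Therefore
$$\|M^2\|\le C\gamma_t\int_T^ta^{-m/2}\,da+CT^{-c}\to0.$$
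In the last term of (9), replacing $g_x(z)$ by $p_{z_1-x_1}(z_\perp-x_\perp)g_x$ costs $O(T^{-c}/\gamma_t)$. The range $z_1-x_1<\eta t$ then has norm at most $C\eta$. On the remaining range, Proposition 2 replaces $g_x^2/\gamma_t$ by $\chi(v(x))$. This holds in $L^1(\mathbb Q)$ for each rescaled position of $z$, with uniformly bounded errors in mean. Finally, $v_0\to P_\tau u_0$ pointwise.

Thus $v$ satisfies (4) up to an error whose norm tends to zero, and Gronwall's lemma gives $\|v-u\|\to0$. Hence $b\to u$ in $\mathcal U$, in $\mathbb Q$-probability. The same expansion for $v_t(5t,0)$, together with Lemma 1(i), gives $P_{4t}\hat b_t(0)\to P_4u_1(0)$.

It remains to compute the likelihood ratio,
$$\log\frac{d\mathbb Q}{d\mathbb P}=\int\log\lambda_x\,\big(\mathcal P(dx)-\lambda_x\,dx\big)+\int(\lambda_x\log\lambda_x-\lambda_x+1)\,dx.$$
The first term has variance $O(\alpha_t)$ under $\mathbb Q$. The second equals $(\frac12+o(1))\alpha_t\gamma_t^{-1}\langle h^2,g^2\rangle$. By Proposition 2, $\alpha_t^{-1}\log(d\mathbb Q/d\mathbb P)\to\frac12\langle h^2,\chi(u)\rangle$ in $\mathbb Q$-probability, and the bound follows. ∎

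### 6.3. Wide windows

Far from the window there are initially no served points that a tilt could multiply. We first bring in a sparse set of seeds and then let them grow.

**Lemma 5.** *Let $\varphi$ be a schedule, $R\ge1$ and $u_0\not\equiv0$. There is a control such that the solution of (4) satisfies $u_\tau\ge\sin^2\varphi(\tau)$ on $[-R/2,R/2]^m$, and*
$$\tfrac12\langle h^2,\chi(u)\rangle\le2R^m\int_0^1\dot\varphi^2+C_\varphi R^{m-1}.$$

*Proof.* If $u_0\equiv1$, take $h=0$. Otherwise $0<P_\tau u_0<1$ for $\tau>0$. Let $\zeta$ equal $1$ on the cube and vanish outside its $1$-neighbourhood, with $|\nabla\zeta|^2+|\Delta\zeta|^2\le C\zeta$. Put
$$\underline u:=\zeta\sin^2\varphi,\qquad u:=1-(1-\underline u)(1-P_\tau u_0).$$
The source of $u$ is
$$j=(1-P_\tau u_0)\big(\partial_\tau-\tfrac{\sigma^2}2\Delta\big)\underline u+\sigma^2\nabla\underline u\cdot\nabla P_\tau u_0,$$
and $h:=j/\chi(u)$ is a control. We have $\chi(u)\ge\chi(\underline u)(1-P_\tau u_0)$. The Cauchy–Schwarz inequality gives $|\nabla P_\tau u_0|^2\le C\tau^{-1}(1-P_\tau u_0)$. Hence $j^2/\chi(u)$ is at most $4\dot\varphi^2$ on the cube, and at most $C_\varphi$ on the boundary layer. ∎

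Call $(s,y)$ *$r$-alive* if $P_{r^2}\hat b_s(y)\ge1/2$. This is an increasing, $\mathcal F_s$-measurable event. Put $\alpha^0_t:=t^{m/2-1}/\gamma_t$, so that $\alpha_t=t^{m\varepsilon}\alpha^0_t$.

**Lemma 6.** *There is $r_0$ such that the following hold whenever $(s,y)$ is $r$-alive.*

(i) *If $r\ge r_0$, then $\mathbb P((s+r^2,y)\text{ is }2r\text{-alive}\,|\,\mathcal F_s)\ge\exp(-C\alpha^0_{r^2})$.*

(ii) *If $r=r_0$, $\ell\ge C$ and $|y'-y|\le c\ell$, then $\mathbb P((s+\ell,y')\text{ is }r_0\text{-alive}\,|\,\mathcal F_s)\ge\ell^{-C}e^{-C|y'-y|^2/\ell}$.*

*Proof.* (i) Take any sequence of such boundary data with $r\to\infty$. Along a subsequence, $\hat b_s(y+r\,\cdot)$ has a weak-* limit $u_0$, and $u_0\not\equiv0$. Apply Proposition 4 with $t=r^2$ and the control of Lemma 5. Here we fix $\varphi$ and $R$ so that $P_4u_1(0)\ge3/4$.

(ii) Since $(s,y)$ is $r_0$-alive, the integral of $\beta_s$ over a ball of fixed radius around $(s,y)$ is bounded below. By (6) and (7), $v_s(x)\ge\ell^{-C}e^{-C|y'-y|^2/\ell}$ for all $x$ within a fixed distance of $(s+\ell,y')$.

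Let $M\gg K\gg r_0$ and $z:=(s+\ell-M,y')$. Consider the event that $B(z,1)$ contains a served Poisson point $x$, and that $B(z,3M)\setminus\mathcal C(x)$ contains no other point below level $s+\ell$. At most one $x$ can have this property, and $b(x)$ depends only on the points in $\mathcal C(x)$. By the Mecke formula, the event has conditional probability at least $c_M\int_{B(z,1)}v_s(x)\,dx$.

On this event, consider a trajectory started above level $s+\ell$ within distance $K$ of $(s+\ell,y')$. It crosses that level at a point $z'$ with $x\in\mathcal C'(z')$. All points of $\mathcal C(x)$ are farther from $z'$ than $x$ is, so the trajectory continues to $x$. Hence $\hat b_{s+\ell}\ge1-Ce^{-cK}$ on $B(y',K/2)$, and $(s+\ell,y')$ is $r_0$-alive. ∎

*Proof of Proposition 5.* Let $\varphi$ vanish on $[0,3\eta_0]$, and fix a large $R$. For large $t$, the centre of the window is $r_0$-alive at level $0$. For $1-b$ we use instead a point at distance $w$ from the window.

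Centre at this root a cube that contains $w\Lambda$ and has side $2^nR\sqrt t\le C_\Lambda w$. Subdivide it dyadically $n\le C\log t$ times, into boxes of side $R\sqrt t$. Choose $r\in r_02^{\mathbb N}$ with $\sqrt{\eta_0t}/2<r\le\sqrt{\eta_0t}$. Doubling from $r_0$ to $r$ as in Lemma 6(i) takes at most $\eta_0t$ levels. Reserve the upper part of $[0,2\eta_0t]$ for this. Split the lower part into $n$ slabs of equal thickness $\ell\ge\eta_0t/n$.

In each slab, and in each doubling step, Proposition 1 lets us multiply the conditional probabilities of the events we require.

***Step 1:*** *Building a tree.* At the top of slab $i$, require all $2^{mi}$ centres of generation $i$ to be $r_0$-alive. Lemma 6(ii) applies because $w=o(\ell)$. The total cost, meaning minus the logarithm of the probability, is at most
$$C\sum_{i\le n}2^{mi}\big(4^{-i}w^2/\ell+\log t\big)\le Ct^{m\varepsilon}\log^2t.$$

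***Step 2:*** *Growing the seeds.* Require each of the at most $C_\Lambda R^{-m}t^{m\varepsilon}$ box centres to be $r$-alive at level $2\eta_0t$. By Lemma 6(i), the cost per centre is $C\sum_i\alpha^0_{4^ir_0^2}$. This is at most $C\alpha^0_t$ for $m\ge3$, and at most $C\log^2t$ for $m=2$.

***Step 3:*** *Following the schedule.* In each box inside $w\Lambda$, apply Proposition 4 and Lemma 5 from level $2\eta_0t$ on. As in Lemma 6(i), a subsequence argument makes the bound uniform in the boundary data. We can thus force the $f_0$-weighted average of $b$ over the box to exceed that of $\sin^2\varphi$, up to an arbitrarily small error. The cost per box is at most
$$\alpha^0_t\Big(2R^m\int_0^1\dot\varphi^2+C_\varphi R^{m-1}+o(1)\Big).$$
These events are increasing, and there are $(1+o(1))|\Lambda|R^{-m}t^{m\varepsilon}$ such boxes. Add the three costs and take $R$ large. ∎

## 7. Proof of Theorem 2

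For the lower bounds, apply Proposition 5 to $b$ or to $1-b$, with a cube that covers the support of $f$ and with $\sin^2\varphi$ close to $1$ in $L^1$.

We prove the upper bound for $\langle f,b\rangle\ge x>x_0$. The other case follows by exchanging $b$ and $1-b$. Put $n:=\lfloor t^{\varepsilon/2}\rfloor$ and $\ell:=t/n$. Let $\Sigma_k\subset\mathbb R^2$ be the lateral projection of the served points with levels in $[0,k\ell]$.

On our event, $\Sigma_n$ contains a set $Y\subset B(0,Cw)$ of area $\eta w^2$ at distance at least $\eta w$ from $\Sigma_0$, for some fixed $\eta>0$. Define
$$d_k(y):=\mathrm{dist}(y,\Sigma_k)\vee n\sqrt t,\qquad\Psi_k:=\int_Y\log d_k(y)\,dy.$$
Then $\Psi_0-\Psi_n\ge cw^2\log t$. We show that such a decrease requires many fast trajectories.

***Step 1:*** *A deterministic estimate.* Consider triples $(k,x,D)$ with $k<n$, $x\in\mathbb Z^2\cap B(0,Cw)$, $D\in\sqrt t\,2^{\mathbb N_0}$ and $D\le4\ell\tan\theta$. Call a triple *active* if $E(k\ell,x,\ell,D)$ occurs. For each $k$, select active triples greedily in order of decreasing $D$, so that the balls $B(x_i,2D_i)$ are disjoint. Every active $(k,x,D)$ then has an index $i$ with $D\le D_i$ and $|x-x_i|\le4D_i$.

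Let $y\in Y$, and let $x'\in\Sigma_{k+1}$ be an almost nearest point to $y$. Either $x'\in\Sigma_k$, or a served trajectory in slab $k$ joins $x'$ to $\Sigma_k$ with some lateral displacement $D'$. In the latter case $d_k(y)\le d_{k+1}(y)+D'$, up to an arbitrarily small error.

If $x'\in\Sigma_k$ or $D'\le4\sqrt t$, then $\log(d_k/d_{k+1})\le4/n$ at $y$. Otherwise, by Lemma 2, there is $i$ with $D'\le4D_i$ and $|x'-x_i|\le5D_i$, and we put $y$ in a set $Y_i$. There $\log(d_k/d_{k+1})$ is at most $8D_i/|y-x_i|$ if $|y-x_i|\ge10D_i$, and it is always at most $C\log t$.

In the plane, $\int_{Y_i}|y-x_i|^{-1}dy\le C|Y_i|^{1/2}$. Let $S$ be the sum of $D_i^2$ over all selected triples in all slabs. The Cauchy–Schwarz inequality gives
$$cw^2\log t\le\Psi_0-\Psi_n\le4|Y|+Cw\sqrt{nS}+CS\log t.$$
As $n$ is a power of $t$, this forces $S\ge cw^2n^{-1}\log^2t$. Equivalently, $S/\ell\ge ct^{2\varepsilon}\log^2t$.

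***Step 2:*** *A union bound.* Split the slabs into residue classes modulo a fixed integer larger than $4\tan\theta+1$. One class carries a fixed fraction of $S$. Within one class, the events of any family with disjoint balls in each slab are independent.

There are polynomially many triples, and $D^2/\ell\ge n$ for each of them. For small $c'>0$, Lemma 2 therefore bounds the probability that such an active family has $\sum D_i^2/\ell\ge s$ by
$$e^{-c's}\prod_{(k,x,D)}\big(1+Ct^Ce^{-(c-c')D^2/\ell}\big)\le2e^{-c's}.$$
Taking $s=ct^{2\varepsilon}\log^2t$ completes the proof. ∎

## 8. Proof of Theorem 3

Let $d=2$. Trajectories that meet continue together, so the served points at each level form an interval. We show that the rate function is
$$\frac1{4\sigma^2}\inf\Big\{\int_0^1\dot X^2:\ X\ge0,\ X(0)=1,\ \int_0^1X=x\Big\}.\tag{10}$$
This is a convex problem. Its minimizer is $1+3(x-1)(\tau-\tau^2/2)$ for $x\ge1/3$, and $(1-\tau/(3x))_+^2$ for $x<1/3$. Hence (10) equals $I(x)$.

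***Step 1:*** *Localization.* Fix $\eta>0$ and $n$, and divide $[0,t]$ into slabs of thickness $\ell=t/n$. Let $G$ be the event that, within $[0,t]\times[-Ct,Ct]$, no trajectory moves laterally by more than $\eta w$ in one slab, and every search sector has radius at most $\sqrt t$. By Lemma 2,
$$\limsup_{t\to\infty}t^{-2\varepsilon}\log\mathbb P(G^c)\le-c\eta^2n.$$
On $G$ the served volume is $O(N)$. By Bernstein's inequality, we may replace $F_t(1)$ by $\langle1,b\rangle$.

For $z$ at the top of a slab, let $Y(z)$ be the lateral displacement of its trajectory up to the first vertex whose sector leaves the slab. It depends only on the points in the slab. On $G$, it differs from the displacement across the slab by $O(\sqrt t)$.

By [8, Theorem 1], the displacement over $t$ levels, divided by $w$, obeys the large-deviation principle with speed $t^{2\varepsilon}$ and rate function $a^2/(2\sigma^2)$. So $Y(z)/w$ does too, with rate function $na^2/(2\sigma^2)$.

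We intersect events concerning $Y(z)$ with the requirement that the part of the slab explored by this trajectory lies laterally within $2\eta w$ of $z$. This requirement holds on $G$. Such events are independent for different slabs, and for starting points more than $4\eta w$ apart.

***Step 2:*** *Upper bound.* Let $l_k\le r_k$ be the endpoints of the served interval at level $k\ell$. Put $X_k:=(r_k-l_k)/w$, with $X_k:=0$ if the interval is empty. On $G$ we have $|X_{k+1}-X_k|\le2\eta$.

Suppose that $X_k\ge8\eta$. If $\pm(r_{k+1}-r_k)\ge a_1w$, then the trajectory from $((k+1)\ell,\,r_k\pm(a_1w-1))$ has displacement at least $a_1w-1$ in absolute value. The same holds for the left endpoint, with some $a_2$. For $a_1,a_2\le\eta$, the two starting points are more than $4\eta w$ apart.

If $|X_{k+1}-X_k|\ge a$, then we can take $a_1+a_2\ge a$, so $a_1^2+a_2^2\ge a^2/2$. After discretizing $a_1$ and $a_2$, we see that on $G$ this event is contained in one whose probability given $\mathcal F_{k\ell}$ is at most $\exp(-t^{2\varepsilon}(na^2/(4\sigma^2)-o(1)))$.

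Let $\tilde X$ be the linear interpolation of $X_k\vee10\eta$ at the times $k/n$. On $G$ it is constant in every slab with $X_k<8\eta$. Successive conditioning gives
$$\limsup_{t\to\infty}t^{-2\varepsilon}\log\mathbb P\Big(G,\ \frac1{4\sigma^2}\int_0^1\dot{\tilde X}^2\ge s\Big)\le-s.$$
On $G$, $\int\tilde X$ is within $C\eta$ of $\langle1,b\rangle$. Let $n\to\infty$ and then $\eta\downarrow0$.

***Step 3:*** *Lower bound.* Take a smooth positive $X$ with $X(0)=1$. Choose $\eta<\min X/20$, and then $n$ large. Put $y_k^\pm:=w(1\pm X(k/n))/2$.

Require each trajectory from $((k+1)\ell,y^\pm_{k+1})$ to reach level $k\ell$ slightly inside $y^\pm_k$. By Step 1, the cost divided by $t^{2\varepsilon}$ is arbitrarily close to $\int\dot X^2/(4\sigma^2)$, and $G^c$ is exponentially less likely. By induction, $[y_k^-,y_k^+]$ is served at level $k\ell$. Hence $\langle1,b\rangle\ge\int X-C\eta$ on $G$.

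Requiring arrival slightly outside $y_k^\pm$ gives $\langle1,b\rangle\le\int X+C\eta$ in the same way. Since $I$ is continuous and strictly monotone on $(0,1]$ and on $[1,\infty)$, these tail bounds and Step 2 give the large-deviation principle. ∎

## Appendix A. Details for Corollary 1

Put
$$\tilde J(x):=\inf\Big\{2\int_0^1\dot\varphi^2:\ \varphi(0)=0,\ \int_0^1\sin^2\varphi=x\Big\}.$$
In terms of $u=\sin^2\varphi$ this is a convex problem, so $\tilde J$ is convex and strictly increasing on $[0,1)$. Averaging $u$ separately over $A$ and over $B\setminus A$ does not increase $\mathcal I(u)$. This gives the formulas of Corollary 1 with $\tilde J$ in place of $J$.

For $0<x<1$ a minimizer exists. Comparing it with $\frac\pi2\wedge\int_0^\tau|\dot\varphi|$ shows that it can be taken nondecreasing, with values in $[0,\pi/2]$. It satisfies $\ddot\varphi=-\nu\sin\varphi\cos\varphi$ and $\dot\varphi(1)=0$ for some multiplier $\nu$. It is therefore the first quarter of a pendulum oscillation:
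$$\sin\varphi=k\,\mathrm{sn}(\mathsf K\tau,k),\qquad\dot\varphi=k\mathsf K\,\mathrm{cn}(\mathsf K\tau,k).$$
Integration gives $x=1-\mathsf E/\mathsf K$ and $2\int\dot\varphi^2=2\mathsf K(\mathsf E-(1-k^2)\mathsf K)$. Hence $\tilde J=J$. ∎
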